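# Generic base-point-freeness on hyperkähler manifolds: a bound independent of the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,H)$ be a general member of any component of the moduli space of polarized hyperkähler manifolds of $\mathrm{Kum}^n$-type, where $H$ has square $2d$ and divisibility $t$. We prove that $H$ is base-point-free if $4d\ge t^2$, for every $n$. The same holds for $\mathrm{K3}^{[n]}$-type unless $(d,t)=(1,2)$. Earlier bounds for $t\geq 2$ grow linearly with $n$. For $\mathrm{Kum}^n$-type with $n\le 5$ we prove generic base-point-freeness on every component, which removes all the exceptions in a theorem of Varesco.

## 1. Introduction

We work over $\mathbb C$, with $n\ge2$. Fix one of the two deformation types and put
$$N=n+1\ \text{ for }\mathrm{Kum}^n,\qquad N=n-1\ \text{ for }\mathrm{K3}^{[n]}.$$
Let $\mathscr M^n_{d,t}$ be the moduli space of pairs $(X,H)$ of this type, where $H$ is primitive and ample, $q(H)=2d$ and $\operatorname{div}(H)=t$. It can be non-empty only if $t\mid\gcd(2d,2N)$. Its connected components are irreducible. Call a component **$m$-free** if $H^{\otimes m}$ is base-point-free for its general member, and **free** if this holds for $m=1$.

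### Previous results

For $\mathrm{Kum}^n$-type, Varesco [Var] obtained freeness when $t=1$, and when $n\in\{2,3,4\}$ and $(n,d,t)$ is not one of
$$(2,1,2),\ (3,4,2),\ (3,28,8),\ (3,92,8),\ (4,3,2),\ (4,20,5),\ (4,55,10).$$
For $\mathrm{K3}^{[n]}$-type, the case $t=1$ is elementary. Rieß [Rie] treated $n=2$, and a draft of Agostini and Rieß reported in [Var] treats $n=3$. Debarre [Deb] treated $t=2$, $d\ge n+3$.

The best general results I know are due to Pilastro [Pil]. For $t\geq2$ he proves that all components are free if
$$d\ge\Big(\frac{t^2}2-1\Big)n+t^2-1\quad(\mathrm{Kum}^n),\qquad d\ge\Big(\frac{t^2}2-1\Big)n+\frac{t^2}2+1\quad(\mathrm{K3}^{[n]}).$$
With $\tau=t^2/(2t-2)$, he also obtains the bounds $d\ge(\tau-1)n+2\tau-1$ and $d\ge(\tau-1)n+\tau+1$ respectively. These hold for one component, or for all components under an extra numerical hypothesis.

A locally complete family of $\mathrm{Kum}^2$-type fourfolds was recently constructed in [GRS]. Freeness of that particular component may also follow from that description.

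### New results

**Theorem A.** *Let $m\ge1$ and suppose that $4md\ge t^2$. For $\mathrm{K3}^{[n]}$-type, suppose also that $(m,d,t)\ne(1,1,2)$. Then every component of $\mathscr M^n_{d,t}$ is $m$-free, for every $n\ge 2$.*

Since $N\ge t/2$ and $\tau>(t+1)/2$, each of Pilastro's inequalities implies $4d>t^2$. So Theorem A contains these freeness statements, and it removes their dependence on $n$.

The excluded case cannot be dropped. On the eightfold of [LLSvS], which has $(d,t)=(1,2)$, the system $|H|$ defines a rational map of degree $72$ onto $\mathrm{Gr}(4,6)$ that is not a morphism (see also [Deb]). We do not use this fact.

**Theorem B.** *For $\mathrm{Kum}^n$-type, every component of $\mathscr M^n_{d,t}$ is free if $4d\ge t(t-2)$ and $2d>n+1$.*

**Corollary C.** *For $\mathrm{Kum}^n$-type the following hold.*

1. *If $n\le 8$, every component of every $\mathscr M^n_{d,t}$ is free, except possibly $\mathscr M^6_{21,14}$. In particular there are no exceptions for $n\le5$.*
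2. *If $t\le3$, every component is free, for all $n$ and $d$.*
3. *For each $n$, at most $n$ components fail to be free, counting all $d$ and $t$ together.*
4. *Every component is $m$-free for all $m\ge (n+1)/3$.*

I do not know whether the remaining components of Kummer type are free.

### Method

We specialize $X$ to a moduli space of stable sheaves of rank $t$ on a surface, with $H$ the Donaldson class. As in the work of Le Potier and J. Li (see [HL, Ch. 8]), line bundles on curves in the surface give sections of $H^{\otimes m}$. We then show that *every* sheaf in the moduli space restricts to a semistable bundle on a general curve (§3), and that this restriction has a theta divisor (§§4–5).

The second step is the main one, because semistable bundles need not have theta divisors [Ray]. We show that a failure would produce a chain of five strictly increasing integers in $[0,t]$. Moving the curve in the surface makes two of the gaps divisible by $2md/t$, and there is not enough room for this.

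The use of direct images on the Jacobian goes back to Raynaud [Ray]. Combining rank inequalities with divisibility was suggested by the work of Derksen and Makam on matrix semi-invariants [DM].

## 2. A model for each component

Let $(S,L)$ be a very general primitively polarized surface with $L^2=2d$. It is abelian for $\mathrm{Kum}^n$-type and K3 for $\mathrm{K3}^{[n]}$-type. Thus $\mathrm{NS}(S)=\mathbb ZL$, and $\operatorname{End}(S)=\mathbb Z$ in the abelian case. Let $\widetilde\Lambda=H^{\rm ev}(S,\mathbb Z)$ be the Mukai lattice, with pairing
$$\langle(r,c,z),(r',c',z')\rangle=cc'-rz'-r'z.$$
It is even and unimodular. We use the following known results.

**(I)** A manifold $X$ of the given type carries a natural, deformation-invariant $O(\widetilde\Lambda)$-orbit of primitive embeddings $H^2(X,\mathbb Z)\hookrightarrow\widetilde\Lambda$. The orthogonal complement is generated by a vector $v$ with $v^2=2N$ ([Mar, Cor. 9.5], [Wie, Thm. 4.9]).

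**(II)** Let $T$ be the saturation of $\mathbb Zv+\mathbb ZH$. The isometry class of the pair $(T,H)$ determines the component containing $(X,H)$ ([Apo, Cor. 2.4], [Ono, Prop. 2.5]).

**(III)** Let $v$ be a primitive algebraic Mukai vector of positive rank with $v^2=2N$. Let $X_v$ be the moduli space of stable sheaves on $S$ with Mukai vector $v$ in the K3 case, and a fibre of its Albanese map in the abelian case. Then $X_v$ is a projective manifold of the given type, and Mukai's map $\theta_v:v^\perp\to H^2(X_v,\mathbb Z)$ is an isometry [Yos]. Its inverse lies in the orbit of (I) ([Mar, Ex. 9.6], [Wie, §4]).

Fix a component of $\mathscr M^n_{d,t}$, with invariant $(T,H)$. Orthogonal projection maps $\widetilde\Lambda$ onto the dual lattice of $v^\perp$, so it maps $T$ onto $\mathbb Z\cdot H/t$. Hence $\mathbb Zv+\mathbb ZH$ has index $t$ in $T$. As $H$ and $v$ are primitive, we can write
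$$T=\mathbb ZH\oplus\mathbb Zy,\qquad v=bH+ty,\qquad\gcd(b,t)=1.$$
Put $y^2=2s$. Then
$$\langle y,H\rangle=-2bd/t,\qquad N+b^2d=t^2s.\tag{1}$$
By (II), the component is determined by $d$, $t$ and $\pm b\bmod t$.

Now consider the following Mukai vectors on $S$:
$$w=(0,L,2bd/t),\qquad y=(1,0,-s),\qquad v=bw+ty.$$
The vectors $w,y$ span a primitive sublattice with the same Gram matrix as the basis $H,y$ of $T$. So $(X_v,\pm\theta_v(w))$ has invariant $(T,H)$. The sheaves in $X_v$ have rank $t$ and first Chern class $bL$. They are all $\mu$-stable, because $\gcd(b,t)=1$.

**Proposition 2.1.** *Suppose that for every $\mu$-stable bundle $E$ on $S$ with rank $t$, $c_1(E)=bL$ and $v(E)^2\le2N$, and for every finite set $\Sigma\subset S$, there are a smooth curve $C\subset S\setminus\Sigma$ of class $mL$ and a line bundle $M$ on $C$ such that*
$$H^0(E|_C\otimes M)=H^1(E|_C\otimes M)=0.$$
*Then the component is $m$-free.*

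*Proof.* Let $C$ be a smooth curve of class $mL$, and let $M$ be a line bundle on $C$ with $\chi(M)=-2mbd/t$. Then $\chi(F|_C\otimes M)=0$ for $F\in X_v$. The inverse determinant of cohomology is a line bundle on $X_v$. It has a canonical section, which is non-zero at $F$ exactly when $F|_C\otimes M$ has no cohomology [HL, §§8.1–8.2].

The dual of the Mukai vector of $M$ is $-mw$, so this line bundle has class $\pm m\theta_v(w)$, with a sign depending only on conventions. Since $X_v$ is simply connected, all these line bundles are isomorphic to $H^{\otimes m}$ for a single $H$ of class $\pm\theta_v(w)$.

Given $F\in X_v$, apply the hypothesis to $E=F^{\vee\vee}$, with $\Sigma$ the singular set of $F$. We obtain a section of $H^{\otimes m}$ that does not vanish at $F$. Thus $H^{\otimes m}$ is base-point-free.

As $q(H)>0$, the bundle $H$ is big and nef, so $H^{\otimes m}$ has no higher cohomology. Base-point-freeness therefore persists under small deformations of $(X_v,H)$. A very general such deformation has Picard rank one and is projective [Huy], so $H$ becomes ample. By (I) and (II), the deformed pair lies in the given component. Finally, base-point-freeness is a Zariski open condition on that component. ∎

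## 3. Restriction to curves

Put $e=md$. Let $B$ be the variety of all smooth curves $C\subset S$ of class $mL$. Such a curve has $L\cdot C=2e$, genus $g=me+1$ and normal bundle $K_C$.

The variety $B$ is open in a projective space in the K3 case, and in a projective bundle over a component of $\operatorname{Pic}(S)$ in the abelian case. It is smooth and irreducible, with tangent spaces $H^0(K_C)$.

The complete linear systems of class $mL$ are base-point-free, unless $S$ is abelian, $m=1$ and $d\le2$ ([SD], [BL, Ch. 4 and 10]).

**Proposition 3.1.** *Let $E$ be a $\mu$-stable bundle on $S$ of rank $t$, with $c_1(E)=bL$ and $\gcd(b,t)=1$. Assume one of the following.*

*(a) $4e\ge t^2$, and $(e,t)\neq(1,2)$ if $S$ is a K3 surface.*

*(b) $S$ is abelian, $m=1$, $d\ge3$ and $v(E)^2<4d$.*

*Then $E|_C$ is semistable for general $C\in B$.*

*Proof.* Suppose not, and take the relative Harder–Narasimhan filtration over a dense open subset of $B$.

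If the linear systems are base-point-free, then the degrees of the Harder–Narasimhan factors are multiples of $2e$. Indeed, the universal divisor over a general linear system $|D|$ of class $mL$ is a projective bundle over $S$. The determinants of the factors extend to it, and its Picard group is generated by $\operatorname{Pic}(S)$ and $\mathcal O_{|D|}(1)$.

**Case (a).** We begin with the Grauert–Mülich argument (compare [HL, §3.1]). Let $Z\subset B\times S$ be the universal curve and $\rho:Z\to S$ the projection. The fibres of $\rho$ are irreducible. In the K3 case this holds because $Z$ is open in a projective bundle over $S$. In the abelian case, translations identify the irreducible variety $Z$ with $\rho^{-1}(0)\times S$.

Since $K_C$ is globally generated, $\rho$ is smooth and
$$T_{Z/S}|_C=R_C:=\ker\big(H^0(K_C)\otimes\mathcal O_C\to K_C\big).$$
The bundle $R_C$ is semistable of slope $-2$, and it is stable if $C$ is not hyperelliptic [PR].

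Let $F\subset\rho^*E$ be the first step of the filtration. Let $r_1,r_2$ be the ranks of the first two factors and $\mu_1>\mu_2$ their slopes. Differentiating $F$ along the fibres of $\rho$ gives a map
$$R_C\longrightarrow\mathcal Hom(F|_C,\,E|_C/F|_C).\tag{2}$$
This map is non-zero for general $C$. Otherwise $F$ would be constant along general fibres of $\rho$, and would come from a destabilizing subsheaf of $E$. The maximal slope of the target is $\mu_2-\mu_1$. Hence $\mu_1-\mu_2\le2$.

Suppose the linear systems are base-point-free. Then $r_1r_2(\mu_1-\mu_2)$ is a positive multiple of $2e\gcd(r_1,r_2)$, so
$$e\gcd(r_1,r_2)\le r_1r_2\le t^2/4\le e.$$
This forces $r_1=r_2=1$, $t=2$ and $e=1$. That case is excluded for K3 surfaces, and on abelian surfaces the systems with $e=1$ have base points.

It remains to treat $S$ abelian, $m=1$ and $d\le2$. Then $t=2$. Since $\deg E|_C$ is even, $\mu_1-\mu_2=2$, and the target of (2) is a line bundle of degree $-2$.

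If $d=2$, it follows that the rank two bundle $R_C$ is not stable, so the general $C\in B$ is hyperelliptic. But $\dim B=3$, while hyperelliptic curves in an abelian variety are rigid up to translation [Pir]. This is a contradiction.

If $d=1$, then $S$ is the Jacobian of a genus two curve $\Theta$, and $B$ consists of the translates $\Theta+a$. The map (2) is an isomorphism of line bundles. View $F|_{\Theta+a}$ as a line bundle $F_a$ on $\Theta$. Then
$$F_a^{\otimes2}\cong K_\Theta\otimes(t_a^*\det E)|_\Theta,$$
where $t_a$ is translation by $a$. The rational map $a\mapsto F_a$ extends to a translate of a homomorphism $\alpha:S\to\operatorname{Pic}^0(\Theta)$. We get $2\alpha=b\beta$, where $\beta(a)=(t_a^*L\otimes L^{-1})|_\Theta$ is an isomorphism. Since $b$ is odd, this fails on $2$-torsion points.

**Case (b).** We follow Bogomolov's method. Let $Q$ be the last Harder–Narasimhan factor of $E|_C$. It has rank $r$ and degree $2da$, with $a\in\mathbb Z$ and $br-ta\ge1$. Its Mukai vector on $S$ is $(0,rL,2da-rd)$. For $E'=\ker(E\to Q)$ we obtain
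$$v(E')^2=v(E)^2-4d(br-ta)-2dr(t-r)<-2dr(t-r).\tag{3}$$

Write the Mukai vectors of the $\mu$-Harder–Narasimhan factors of $E'$ as
$$\big(n_i,\ n_i(b/t-x_i)L,\ z_i\big).$$
Then $\sum n_i=t$ and $\sum n_ix_i=r$. The inclusions $E(-C)\subset E'\subset E$ give $0\le x_i\le1$. Bogomolov's inequality says that $z_i\le dn_i(b/t-x_i)^2$. Therefore
$$v(E')^2\ge-2d\Big(t\sum n_ix_i^2-r^2\Big)\ge-2dr(t-r),$$
which contradicts (3). ∎

## 4. Semistable bundles without theta divisor

In this section $C$ is any smooth projective curve of genus $g\ge2$, with Jacobian $J$.

We identify $\mathrm{NS}(J)=\mathrm{NS}(\operatorname{Pic}^jC)$ with the group of symmetric endomorphisms of $J$, so that the theta class is $1$. A class $\gamma$ acts on the tangent space of $J$ as a Hermitian operator. Effective classes are positive semidefinite. The degree of $\gamma$ on a curve $x\mapsto M(\pm x)$ is the trace $\operatorname{tr}\gamma$ of this operator. See [BL, Ch. 5 and 11].

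Let $V$ be a semistable bundle on $C$ of rank $t$ and integral slope. For $i\in\mathbb Z$, let $P_i$ be the component of $\operatorname{Pic}(C)$ on which $\chi(V\otimes M)=it$. Let $\mathcal P$ be the Poincaré bundle normalized at a point $x_0\in C$, and let $\pi:C\times P_i\to P_i$ be the projection. Define
$$\mathcal H_i=\pi_*(V\otimes\mathcal P),\qquad h_i=\operatorname{rk}\mathcal H_i,\qquad\gamma_i=-c_1(\mathcal H_i),\qquad k_i=h_i-h_{i-1}.$$
The sheaf $\mathcal H_i$ is torsion-free, and $h_i=h^0(V\otimes M)$ for general $M\in P_i$. We say that $V$ *has a theta divisor* if $h_0=0$.

**Lemma 4.1.** *If $h_i=0$, then $\gamma_i=0$. If $h_i>0$, then all eigenvalues of $\gamma_i$ lie in $(0,t]$.*

*Proof.* The first statement is clear.

The kernel of the evaluation map $\mathcal H_i\to V_{x_0}\otimes\mathcal O$ is a translate of $\mathcal H_{i-1}$. The image is a subsheaf of a trivial bundle, so the inverse of its determinant is effective. Hence $\gamma_{i-1}\le\gamma_i$. For $i\gg0$, Grothendieck–Riemann–Roch gives $\gamma_i=t$. So $0\le\gamma_i\le t$ for all $i$.

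It remains to show that $\gamma_i$ is non-degenerate for the least $i$ with $h_i>0$. For this $i$, the map $\mathcal H_i\to V_x\otimes\mathcal P_x$ is injective for every $x\in C$, where $\mathcal P_x=\mathcal P|_{\{x\}\times P_i}$. Hence $(\det\mathcal H_i)^{-1}\otimes\mathcal P_x^{\otimes h_i}$ is effective for every $x$.

Let $A$ be the identity component of $\ker\gamma_i$. An effective line bundle of class $\gamma_i$ is trivial on the translates of $A$. Comparing $x$ with $x_0$, we see that every $\mathcal P_x^{\otimes h_i}$ is trivial on them. These line bundles generate $\operatorname{Pic}^0(P_i)$, so $A=0$. ∎

**Lemma 4.2.** *If $V$ has no theta divisor, then*
$$0\le\frac{\operatorname{tr}\gamma_{-1}}g<k_0<\frac{\operatorname{tr}\gamma_0}g<k_1<\frac{\operatorname{tr}\gamma_1}g\le t.$$

*Proof.* Let $\Delta\subset C\times C$ be the diagonal. For a line bundle $M$ on $C$, put
$$W^\pm(M)=\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*(V\otimes M)(\pm\Delta)\big).$$
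We claim that for general $M\in P_{i\mp1}$,
$$\operatorname{rk}W^\pm(M)=h_i,\qquad\deg W^\pm(M)=\pm h_i-\operatorname{tr}\gamma_i.\tag{4}$$

Represent $R\pi_*(V\otimes\mathcal P)$ by a map of vector bundles $K^0\to K^1$ on $P_i$. The image of this map is torsion-free. So its kernel $\mathcal H_i$ is a subbundle of $K^0$ outside a closed set of codimension at least two.

For general $M$, the curve $u:C\to P_i$, $x\mapsto M(\pm x)$, avoids that set and meets the open set where $h^0=h_i$. Then $u^*\mathcal H_i$ is a subbundle of $u^*K^0$. It is contained in $\ker(u^*K^0\to u^*K^1)$ and has the same rank, so it equals this kernel. The pullback of $\mathcal P$ to $C\times C$ is $\mathrm{pr}_1^*M(\pm\Delta)\otimes\mathrm{pr}_2^*\mathcal O(\mp x_0)$. Hence $W^\pm(M)\cong(u^*\mathcal H_i)(\pm x_0)$, which proves (4).

For general $M\in P_i$, consider the exact sequence
$$0\to W^-(M)\to H^0(V\otimes M)\otimes\mathcal O_C\to V\otimes M.$$
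By (4), the image of the last map has rank $k_i$ and degree $h_{i-1}+\operatorname{tr}\gamma_{i-1}$. The target is semistable of slope $g-1+i$. This gives
$$\operatorname{tr}\gamma_{i-1}\le gk_i-(h_i-ik_i).$$

For general $M\in P_{i-1}$, consider the exact sequence
$$0\to H^0(V\otimes M)\otimes\mathcal O_C\to W^+(M)\to V\otimes M\otimes K_C^{-1}.$$
The image of the last map has rank $k_i$ and degree $h_i-\operatorname{tr}\gamma_i$. The target is semistable of slope $i-g$. This gives
$$\operatorname{tr}\gamma_i\ge gk_i+(h_i-ik_i).$$

For both $i=0$ and $i=1$ we have $h_i-ik_i=h_0>0$. This proves the four strict inequalities. The outer inequalities follow from Lemma 4.1. ∎

In particular $0<k_0<k_1<t$, so $t\ge3$. We recover Raynaud's theorem that a semistable bundle of integral slope and rank at most two has a theta divisor.

## 5. Theta divisors for curves moving on the surface

We return to the surface $S$, with $e=md$.

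**Proposition 5.1.** *Let $E$ be a bundle on $S$ of rank $t\ge3$ with $c_1(E)=bL$. Suppose that $p=2e/t$ is an integer, and that*
$$p\ge2,\qquad t\le2p+2.$$
*Let $|D|$ be a complete linear system of class $mL$. If $E|_C$ is semistable for general $C\in|D|$, then $E|_C$ has a theta divisor for general $C\in|D|$.*

We keep these hypotheses throughout the section. They imply $e\ge t\ge3$ and $g\geq4$. The slope of $E|_C$ is the integer $bp$.

The system $|D|$ defines a finite morphism $f$. It is birational onto its image unless $S$ is abelian and $(m,d)=(1,3)$. Indeed, for K3 surfaces it is an embedding [SD]. For abelian surfaces it is an embedding if $m\ge2$ or $d\ge5$, and it is birational onto an octic if $(m,d)=(1,4)$ [BL, §§4.5, 10.4, 10.5].

In the remaining case, $f:S\to\mathbb P^2$ has degree $6$, and its branch curve is reduced and irreducible of degree $18$ [LS].

Let $B^\circ\subset|D|$ be the open set of smooth curves, and let $\mathcal C\to B^\circ$ be the universal curve.

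**Lemma 5.2.** *Let $\mathcal G$ be a line bundle on $\mathcal C\times_{B^\circ}\mathcal C$. For general $C$, there are $G\in\operatorname{Pic}(S\times S)$ and $\kappa\in\mathbb Z$ such that $\mathcal G|_{C\times C}\cong G|_{C\times C}(\kappa\Delta)$.*

*Proof.* Let $U=\{(x,y)\in S\times S:f(x)\ne f(y)\}$. The triples $(C,x,y)$ with $C\in|D|$, $(x,y)\in U$ and $x,y\in C$ form a projective bundle over $U$. Its Picard group, and that of any open subset, is generated by $\operatorname{Pic}(S\times S)$ and $\mathcal O_{|D|}(1)$. So there is $G\in\operatorname{Pic}(S\times S)$ such that $(\mathcal G\otimes G^{-1})|_{C\times C}$ is represented by a divisor supported on $\{f(x)=f(y)\}$.

If $f$ is birational and $C$ is general, this set is the union of $\Delta$ and finitely many points, and we are done.

In the remaining case $C$ has genus $4$, and $f|_C:C\to\mathbb P^1$ has degree $6$ with $18$ distinct branch points. By Riemann–Hurwitz the branching is simple, so the monodromy group is $\mathfrak S_6$. The pullback of the diagonal of $\mathbb P^1\times\mathbb P^1$ is therefore $\Delta+\Gamma$ with $\Gamma$ irreducible. Since $\mathcal O(\Delta+\Gamma)$ is the restriction of $\mathcal O(D)\boxtimes\mathcal O(D)$, the lemma follows. ∎

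We now apply the notation of §4 to $V=E|_C$.

**Lemma 5.3.** *For general $C$ and $i\in\{-1,0,1\}$, the endomorphism $\gamma_i$ is multiplication by an integer $c_i$, and*
$$h_i\equiv c_i(i-bp)\pmod{pt}.\tag{5}$$

*Proof.* Write $P_i=\operatorname{Pic}^j(C)$, so that $j+1-g=i-bp$. Twisting $E$ by a power of $L$ changes $j$ by a multiple of $2e$ and does not affect the statement. So we may assume $j\ne1$.

*Step 1: invariants of line bundles on $C\times C$.* For a line bundle $\mathcal G$ on $C\times C$, let $\delta(\mathcal G)$ be its degree on $C\times\{y\}$. Let $\psi(\mathcal G)\in\operatorname{End}(J)$ be the endomorphism induced by $y\mapsto\mathcal G|_{C\times\{y\}}$. Both invariants are additive, and both equal $1$ for $\mathcal O(\Delta)$.

If $S$ is a K3 surface, put $\nu=0$. If $S$ is abelian, let $\nu\in\mathrm{NS}(J)$ be the pullback of $L$ under the natural homomorphism $J\to S$. In this case $\nu$ has two properties.

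* It is primitive. Indeed, $L$ is primitive and $H_1(C,\mathbb Z)\to H_1(S,\mathbb Z)$ is surjective.
* Its eigenvalues are $e,e,0,\dots,0$. Indeed, $\nu$ factors as $J\to S\to J$, the reverse composition lies in $\operatorname{End}(S)=\mathbb Z$, and $\operatorname{tr}\nu=L\cdot C=2e$.

A line bundle restricted from $S\times S$ has $\delta\in2e\mathbb Z$ and $\psi\in\mathbb Z\nu$. In the abelian case the second assertion holds because $\operatorname{Hom}(S,\widehat S)$ is generated by the polarization. Consequently, a line bundle as in Lemma 5.2 satisfies
$$\psi(\mathcal G)\in\kappa+\mathbb Z\nu,\qquad\delta(\mathcal G)\equiv\kappa\pmod{2e}.\tag{6}$$

*Step 2: a line bundle built from $\mathcal H_i$.* Over the variety $\mathcal C$ of pointed curves $(C,y)$, there is a relative Poincaré bundle of degree $j$ normalized along $y$. Tensor it with $E$, push forward along the curve, and take the determinant. This gives a line bundle on the smooth variety $\operatorname{Pic}^j(\mathcal C/B^\circ)\times_{B^\circ}\mathcal C$.

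On a fixed curve, the Poincaré bundle normalized at $y$ is $\mathcal P\otimes\pi^*\mathcal P_y^{-1}$. So, by generic base change, our line bundle restricts to
$$\det\mathcal H_i\otimes\mathcal P^{\otimes-h_i}$$
on $P_i\times C$ for general $C$. Pull it back along
$$(C,x,y)\longmapsto\big(\mathcal O_C(x+(j-1)y),\,y\big)$$
to get a line bundle $\mathcal G$ on $\mathcal C\times_{B^\circ}\mathcal C$.

We compute the invariants of $\mathcal G$ on $C\times C$. If a line bundle on $P_i$ has class $\gamma$, then its pullback along $x\mapsto M(x)$ has degree $\operatorname{tr}\gamma$, and it depends on $M$ by an affine map with linear part $-\gamma$. (For the sign, recall that the theta bundle on $\operatorname{Pic}^{g-1}C$ pulls back to $K_C\otimes M^{-1}$.) The factor $\mathcal P$ pulls back to $\mathcal O_C(y-x_0)$ on $C\times\{y\}$. Since $\det\mathcal H_i$ has class $-\gamma_i$, we obtain
$$\psi(\mathcal G)=(j-1)\gamma_i-h_i,\qquad\delta(\mathcal G)=-\operatorname{tr}\gamma_i.\tag{7}$$

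*Step 3: comparison.* By (6) and (7), $\gamma_i=c_i+\ell\nu$ with $c_i,\ell\in\mathbb Q$. Since $\nu$ has a kernel, $c_i$ is an eigenvalue of an endomorphism of $J$. It is therefore an algebraic integer, so $c_i\in\mathbb Z$.

In the abelian case, $\ell\in\mathbb Z$ because $\nu$ is primitive. By Lemma 4.1, the eigenvalues $c_i$ and $c_i+\ell e$ either both vanish or both lie in $(0,t]$. Since $e\ge t$, we get $\ell=0$.

Thus $\gamma_i=c_i$ in both cases, and $\kappa=(j-1)c_i-h_i$. The congruence in (6) becomes
$$h_i\equiv c_i(j-1+g)\equiv c_i(j+1-g)\pmod{2e},$$
where we used $2g-2=2me$. Since $2e=pt$, this is (5). ∎

*Proof of Proposition 5.1.* Suppose that $h_0>0$ for general $C$. Lemmas 4.2 and 5.3 give integers
$$0\le c_{-1}<k_0<c_0<k_1<c_1\le t.$$
Reducing (5) modulo $p$ gives $h_{-1}\equiv-c_{-1}$, $h_0\equiv0$ and $h_1\equiv c_1$. Hence
$$k_0\equiv c_{-1},\qquad k_1\equiv c_1\pmod p.$$
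So $k_0-c_{-1}\ge p$ and $c_1-k_1\ge p$, and therefore $t\ge2p+2$.

By hypothesis, equality holds. This forces $c_{-1}=0$, $k_0=p$ and $c_0=p+1=t/2$. Lemma 4.1 gives $h_{-1}=0$, so $h_0=p$. Now (5) with $i=0$ says that $bc_0\equiv-1\pmod t$. This is impossible, because $c_0>1$ divides $t$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** We verify the hypothesis of Proposition 2.1. Let $E$ and $\Sigma$ be as there. By Proposition 3.1(a), $E|_C$ is semistable for general $C\in B$. A general $C\in B$ also avoids $\Sigma$. Choose a complete linear system $|D|$ whose general member has both properties.

The number $p=2md/t$ is an integer, so $E|_C$ has integral slope $bp$. If $t\le2$, then $E|_C$ has a theta divisor by Lemma 4.2. If $t\ge3$, the hypothesis $4md\ge t^2$ says that $t\le2p$. Then $p\ge2$, and Proposition 5.1 applies.

In both cases there are a curve $C$ avoiding $\Sigma$ and a line bundle $M$ on it with $\chi(E|_C\otimes M)=h^0(E|_C\otimes M)=0$. ∎

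**Proof of Theorem B.** By Theorem A we may assume $t\ge3$. Take $m=1$ and $p=2d/t$. The hypothesis $4d\ge t(t-2)$ says that $t\le2p+2$.

If $p=1$, then $t=2d=4$. The inequalities $3\le N<2d$ give $N=3$, which contradicts $t\mid2N$. So $p\ge2$, and $d\ge t\ge3$.

The bundles $E$ of Proposition 2.1 satisfy $v(E)^2\le2N<4d$, so Proposition 3.1(b) applies. We conclude as before, using Propositions 5.1 and 2.1. ∎

**Proof of Corollary C.**

(2) If $t\le2$, then $4d\ge t^2$. If $t=3$, then $3\mid d$, so again $4d\ge t^2$. Apply Theorem A.

(3) A component that is not free has $t\ge3$ and $0<d<t^2/4$. By equation (1), $t$ and $b$ determine $d$ modulo $t^2$. So there is at most one such component for each pair $(t,\pm b\bmod t)$. With $\varphi$ denoting Euler's function, the number of these pairs is
$$\frac12\sum_{t\mid2N,\ t\ge3}\varphi(t)=N-1=n.$$

(4) The lattice $T$ is even and positive definite of rank two. Its discriminant $4Nd/t^2$ is therefore at least $3$. So $m\ge N/3$ implies $4md\ge t^2$, and Theorem A applies.

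(1) By part (2) we may assume $t\ge4$. By equation (1), $d\equiv-r^2N\pmod{t^2}$ for some $r$ prime to $t$. Since $t\mid2N$, this residue depends only on $\pm r\bmod t$. The table lists the least positive residues for $N=n+1\le9$. Those with $4d<t^2$ are in bold.

| $n$ | $t$: residues of $d$ modulo $t^2$ |
|---|---|
| 2 | $t=6$: 33 |
| 3 | $t=4$: 12; $\ t=8$: 28, 60 |
| 4 | $t=5$: **5**, 20; $\ t=10$: 55, 95 |
| 5 | $t=4$: 10; $\ t=6$: 30; $\ t=12$: 138 |
| 6 | $t=7$: 21, 35, 42; $\ t=14$: **21**, 133, 189 |
| 7 | $t=4$: 8; $\ t=8$: 56; $\ t=16$: **56**, 120, 184, 248 |
| 8 | $t=6$: 27; $\ t=9$: **18**, 45, 72; $\ t=18$: 99, 207, 315 |

Thus Theorem A covers every case except
$$(n,d,t)=(4,5,5),\ (6,21,14),\ (7,56,16),\ (8,18,9).$$
Theorem B covers the first, third and fourth of these. ∎
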